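\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DJ}{\mathbb{J}}
\newcommand{\DK}{\mathbb{K}}
\newcommand{\DX}{\mathbb{X}}
\newcommand{\DY}{\mathbb{Y}}
\newcommand{\Sq}{\mathbb{S}\mathbf{q}}
\newcommand{\Dbl}{\mathbf{Dbl}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Mark}{\mathbf{Mark}}
\newcommand{\dpf}{{\pitchfork\mkern-8mu\pitchfork}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\awfs}{\textsc{awfs}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

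\title[A short proof of the Frobenius equivalence]{A short proof of the Frobenius equivalence for algebraic weak factorisation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an algebraic weak factorisation system, and more generally for a closed lifting structure, the ways of making pullback along a map act on left maps are in bijection with the ways of making pushforward along it act on right maps. This Frobenius equivalence is due to van Woerkom and van den Berg. We give a short and self-contained proof of it. The idea is to record a lifting operation by marking the diagonals that it chooses. The coherence laws then become closure properties of the marked maps, and one argument verifies all of them at once. The equivalence between the two forms of the Beck--Chevalley condition follows in a few lines.
\end{abstract}

\maketitle

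\section{Introduction}

The subject of this paper is a basic theorem about \emph{algebraic weak factorisation systems} (\awfs s). These were introduced by Grandis and Tholen \cite{GT} and brought into their present form by Garner \cite{Gar}. They differ from ordinary weak factorisation systems in that being a left map or a right map is a structure, and this structure selects a solution to each lifting problem.

Suppose that $f : A \to B$ is a map in a locally cartesian closed category, so that the pullback functor $f^*$ has a right adjoint $f_*$, called pushforward. For an ordinary weak factorisation system it is an exercise to show that $f^*$ preserves left maps exactly when $f_*$ preserves right maps. This is the \emph{Frobenius equivalence}. It matters in the semantics of type theory, where right maps interpret dependent types and $f_*$ interprets dependent function types, because the statement about $f^*$ tends to be the easier one to establish.

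The algebraic version takes more work. Gambino and Sattler \cite{GS} treated left and right maps that are organised into categories. For the two classes of an \awfs\ to determine each other, one must also keep track of composition, and so organise them into double categories $\DJ$ and $\DK$ \cite{BG,Bou}. In this setting van Woerkom and van den Berg \cite[Section~5.3]{WB} proved that double functors $\DJ/B \to \DJ/A$ over $f^*$ are in bijection with double functors $\DK/A \to \DK/B$ over $f_*$. Their theorem holds for every \emph{closed lifting structure}, whether or not factorisations exist. Its proof has three parts:
\begin{enumerate}
\item Slicing is shown to commute with right lifting and, for comprehension categories, with left lifting.
\item These results are extended to double categories, by means of a notion of comprehension double category. It follows that the slices of a closed lifting structure are closed.
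\item The change-of-base adjunction of Bourke and Garner \cite[Proposition~21]{BG} is applied to the slices.
\end{enumerate}
Most of the effort goes into left lifting. A lifting problem is moved into a slice by pulling the right map back along the bottom edge. The coherence laws relate problems with different bottom edges, and in the law for composite right maps one of these edges is itself a chosen lift. So each law calls for its own comparison of different pullbacks.

Our contribution is a shorter proof of the same theorem. We replace a lifting operation by the set of its values: a map $d$ from the codomain of a left map $j$ to the domain of a right map $k$ is \emph{marked} if it is the chosen diagonal of the square $(d.j, k.d)$. The coherence laws then contain no nested lifts, and say only that certain composites are marked. Whether a map is marked can be tested in \emph{any} pullback through which it factors. Hence, to check a law, we may pull the whole diagram back along a single map, and this works in the same way for every law. The proof starts from the definitions and uses none of the results in (1)--(3). Apart from the adjunction $f^* \dashv f_*$, it needs only pullbacks.

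We recall the definitions and introduce markings in Section~\ref{sec:awfs}. Section~\ref{sec:frob} contains the proof of the Frobenius equivalence, and in Section~\ref{sec:bc} we deduce the corresponding result for the Beck--Chevalley condition. We end in Section~\ref{sec:concl} with an account of what the argument owes to earlier work.

\section{Algebraic weak factorisation systems}\label{sec:awfs}

Throughout, $\C$ is a category with pullbacks; it need not have a terminal object. We write $g.f$ for composition, and take all categories to be small with respect to some universe.

\subsection{Double categories}

A double category is an internal category in $\Cat$, so it has objects, horizontal arrows, vertical arrows and squares. In the double category $\Sq(\C)$ both kinds of arrow are the maps of $\C$, and the squares are the commutative squares. A \emph{double category of maps} in $\C$ is a double functor $\DX \to \Sq(\C)$, which we refer to by its domain. As in \cite{BG,WB}, a bold letter $\bx$ denotes a vertical arrow and $x$ its underlying map. We write $(s,t) : \bx' \to \bx$ for a square of $\DX$ whose image has top edge $s$ and bottom edge $t$.

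A functor $F : \C \to \D$ turns $\DX$ into a double category of maps $F\DX$ in $\D$, by composition with $\Sq(F)$. We write $\Sigma$ for the forgetful functor of any slice category. The \emph{slice} $\DX/A \to \Sq(\C/A)$ is the pullback of $\DX$ along $\Sq(\Sigma)$. Thus a vertical arrow, a square or a composable pair in $\DX/A$ is one in $\DX$ together with a map from its last vertex to $A$. We then say that it lies \emph{over} $A$, and leave this map implicit.

\subsection{Lifting}

Let $\DX$ and $\DY$ be double categories of maps in the same category. A \emph{diagonal} of a commutative square $(u,v) : x \to k$ is a map $d$ with $d.x = u$ and $k.d = v$. The following definition is from \cite[Section~6.1]{BG}.

\begin{Defn}\label{def:lifting}
An $(\DX,\DY)$-\emph{lifting operation} chooses a diagonal $\phi_{\bx,\bk}(u,v)$ for all vertical arrows $\bx$ of $\DX$ and $\bk$ of $\DY$ and each commutative square $(u,v) : x \to k$. The choice must be natural in the squares of $\DX$ and $\DY$, and satisfy
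\begin{align}
\phi_{\bx_2.\bx_1,\bk}(u,v) &= \phi_{\bx_2,\bk}\bigl(\phi_{\bx_1,\bk}(u,v.x_2),\,v\bigr), \label{eq:left}\\
\phi_{\bx,\bk_2.\bk_1}(u,v) &= \phi_{\bx,\bk_1}\bigl(u,\,\phi_{\bx,\bk_2}(k_1.u,v)\bigr). \label{eq:right}
\end{align}
\end{Defn}

In \cite{WB} these two equations are merged into one, for a composite on both sides. That equation follows by applying the two in turn, and gives them back when a suitable factor is an identity.

We shall work with a different description of the same data.

\begin{Defn}\label{def:marking}
A \emph{marking} $M$ for $(\DX,\DY)$ gives, for all vertical arrows $\bx$ of $\DX$ and $\bk$ of $\DY$, a set $M(\bx,\bk)$ of maps from the codomain of $x$ to the domain of $k$. These \emph{marked} maps are subject to four axioms.
\begin{enumerate}
\item[(M1)] Each commutative square $(u,v) : x \to k$ has exactly one diagonal in $M(\bx,\bk)$.
\item[(M2)] For squares $(s,t) : \bx' \to \bx$ of $\DX$ and $(e,h) : \bk \to \bk'$ of $\DY$, if $d \in M(\bx,\bk)$ then $e.d.t \in M(\bx',\bk')$.
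\item[(M3)] $d \in M(\bx_2.\bx_1,\bk)$ if and only if $d \in M(\bx_2,\bk)$ and $d.x_2 \in M(\bx_1,\bk)$.
\item[(M4)] $d \in M(\bx,\bk_2.\bk_1)$ if and only if $d \in M(\bx,\bk_1)$ and $k_1.d \in M(\bx,\bk_2)$.
\end{enumerate}
We write $\Mark(\DX,\DY)$ for the set of markings.
\end{Defn}

An \emph{instance} of one of these axioms is a diagram of the corresponding shape:
\[
\begin{tikzcd}[sep=1.7em]
\bullet \ar[r,"u"] \ar[d,"{\bx}"'] & \bullet \ar[d,"{\bk}"] \\
Y \ar[r,"v"'] \ar[ur,dotted] & Z
\end{tikzcd}
\quad
\begin{tikzcd}[sep=1.7em]
\bullet \ar[r,"s"] \ar[d,"{\bx'}"'] & \bullet \ar[d,"{\bx}"'] & \bullet \ar[r,"e"] \ar[d,"{\bk}"] & \bullet \ar[d,"{\bk'}"] \\
\bullet \ar[r,"t"'] & Y \ar[ur,"d"] & \bullet \ar[r,"h"'] & Z
\end{tikzcd}
\quad
\begin{tikzcd}[sep=1.7em]
\bullet \ar[d,"{\bx_1}"'] & \\
\bullet \ar[d,"{\bx_2}"'] & \bullet \ar[d,"{\bk}"] \\
Y \ar[ur,"d"] & Z
\end{tikzcd}
\quad
\begin{tikzcd}[sep=1.7em]
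\bullet \ar[d,"{\bx}"'] & \bullet \ar[d,"{\bk_1}"] \\
Y \ar[ur,"d"] & \bullet \ar[d,"{\bk_2}"] \\
& Z
\end{tikzcd}
\]
Each instance has a \emph{left half}, which comes from $\DX$ and lies over the object labelled $Y$, and a \emph{right half}, which comes from $\DY$ and lies over the object labelled $Z$. All the maps that the axiom mentions from the left half to the right half lie over a single \emph{base map} $c : Y \to Z$. In the four cases, $c$ is $v$, $k'.e.d$, $k.d$ and $k_2.k_1.d$. This common form is what allows us to treat the axioms together.

\begin{Lemma}\label{lem:marking}
Lifting operations correspond bijectively to markings, by marking $d$ when $d = \phi_{\bx,\bk}(d.x,k.d)$.
\end{Lemma}
\begin{proof}
A map $d$ is a diagonal of exactly one square $x \to k$, namely $(d.x,k.d)$. So a choice of diagonals is the same as a family of sets satisfying (M1), and naturality of the choice is (M2). The left side of \eqref{eq:left} is the unique diagonal $d$ of $(u,v)$ that is marked for $(\bx_2.\bx_1,\bk)$. The right side is the unique diagonal $d$ such that $d.x_2$ is marked for $(\bx_1,\bk)$ and $d$ is marked for $(\bx_2,\bk)$. Hence \eqref{eq:left} is (M3), and dually \eqref{eq:right} is (M4).
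\end{proof}

\begin{Ex}
Consider the lifting operation of split reflections against split fibrations in $\Cat$ \cite[Examples~4(ii)]{Bou}. A functor is marked precisely when it sends each component of the unit of the reflection to a chosen cartesian arrow.
\end{Ex}

In this language the double category ${}^\dpf\DY$ of \cite{BG} reads as follows. Its objects and horizontal arrows are those of $\C$. A vertical arrow is a map $x$ with sets $M(x,\bk)$ satisfying (M1), (M4), and (M2) for the squares of $\DY$. A square is a commutative square $(s,t)$ such that $d \mapsto d.t$ preserves marks, and the marks of a composite are defined by (M3). Dually, a vertical arrow of $\DX^\dpf$ is a map $k$ with sets $M(\bx,k)$ satisfying (M1), (M3), and (M2) for the squares of $\DX$. Its squares are those $(e,h)$ such that $d \mapsto e.d$ preserves marks, and composites are defined by (M4).

A double functor $\DX \to {}^\dpf\DY$ over $\Sq(\C)$ is therefore just a marking for $(\DX,\DY)$, and so is a double functor $\DY \to \DX^\dpf$. Vertical identities impose no condition, because (M1) forces every map to be marked for an identity.

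\begin{Defn}\label{def:closed}
A \emph{closed lifting structure} $(\DJ,\phi,\DK)$ on $\C$ consists of two double categories of maps and a $(\DJ,\DK)$-lifting operation $\phi$ for which the induced double functors $\DJ \to {}^\dpf\DK$ and $\DK \to \DJ^\dpf$ are invertible. We write $\Phi$ for the marking of $\phi$, and call the vertical arrows of $\DJ$ and $\DK$ \emph{left} and \emph{right maps}.
\end{Defn}

For a closed lifting structure we thus have bijections
\begin{equation}\label{eq:closed}
\begin{aligned}
\Dbl/\Sq(\C)\,(\DX,\DJ) &\cong \Mark(\DX,\DK), & H &\mapsto \Phi(H-,-),\\
\Dbl/\Sq(\C)\,(\DY,\DK) &\cong \Mark(\DJ,\DY), & H &\mapsto \Phi(-,H-).
\end{aligned}
\end{equation}
Following Bourke \cite{Bou}, who calls closed lifting structures pre-\awfs s, an \awfs\ can be defined as a closed lifting structure that satisfies a factorisation axiom. That axiom plays no role below.

\section{The Frobenius equivalence for double categories of maps}\label{sec:frob}

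From now on we fix a closed lifting structure $(\DJ,\phi,\DK)$ on $\C$.

\subsection{The Frobenius equivalence in outline}

The structures to be compared are the following \cite[Section~5.3]{WB}.

\begin{Defn}
Let $F : \C/B \to \C/A$ be left adjoint to $G$. A \emph{lift} of $F$ is a double functor $\bF : \DJ/B \to \DJ/A$ over $\Sq(F)$, and a \emph{lift} of $G$ is a double functor $\bG : \DK/A \to \DK/B$ over $\Sq(G)$. For a map $f : A \to B$, a lift of $f^*$ is called a \emph{Frobenius structure} on $f$, and a lift of $f_*$ a \emph{pushforward structure}.
\end{Defn}

By \eqref{eq:closed}, a lift of $F$ amounts to marking maps $FY \to E$ in $\C$, and a lift of $G$ to marking maps $Y \to GE$ in $\C$. We show that both amount to marking maps $FY \to E$ \emph{over} $A$. For $G$ this is done by transposition, in Section~\ref{sec:base}, and for $F$ by pulling back, in Section~\ref{sec:slicing}.

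\subsection{Base change}\label{sec:base}

\begin{Prop}\label{prop:base}
Let $F : \C/B \to \D$ be left adjoint to $G$, and let $\DY$ be a double category of maps in $\D$. Transposition gives a bijection
\[ \Mark(F(\DJ/B),\DY) \cong \Mark(\DJ,\Sigma G\DY). \]
\end{Prop}
\begin{proof}
A map $Y \to \Sigma GE$ is the same thing as a map $b : Y \to B$ together with a map $F(Y,b) \to E$, naturally in $Y$ and $E$. So the two kinds of marking are subsets of the same set of triples $(\bj,d,\bk)$.

In an instance of an axiom for $(\DJ,\Sigma G\DY)$ the right half lies over $B$. The base map places the left half over $B$ too, in the only way that makes the maps between the halves into maps over $B$. Transposing these maps gives an instance of the same axiom for $(F(\DJ/B),\DY)$, and each such instance arises exactly once. Hence the axioms on the two sides say the same thing.
\end{proof}

\subsection{Slicing}\label{sec:slicing}

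Call a square in a double category of maps \emph{cartesian} if its underlying square is a pullback.

\begin{Lemma}\label{lem:cart}
\leavevmode
\begin{enumerate}
\item Let $M$ be any marking, for a pair $(\DX,\DY)$ in any category, and let $(e,h) : \bk' \to \bk$ be a cartesian square of $\DY$. Then $d \in M(\bx,\bk')$ if and only if $e.d \in M(\bx,\bk)$.
\item Every pullback of a right map underlies a cartesian square of $\DK$.
\item If a square $\bk'' \to \bk$ of $\DK$ factors in $\C$ through a cartesian square $\bk' \to \bk$ of $\DK$, then the factor is a square $\bk'' \to \bk'$ of $\DK$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $(e,h) : k' \to k$ is a pullback, then $d \mapsto e.d$ is a bijection from the diagonals of any square $(u,v) : x \to k'$ to the diagonals of $(e.u,h.v)$.

In (1), this bijection sends the unique marked diagonal to the unique marked diagonal, by (M2). So it reflects marks as well.

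For (2), declare $d$ to be marked for $(\bj,k')$ when $e.d \in \Phi(\bj,\bk)$. The bijection gives (M1). The axioms (M3), and (M2) for squares of $\DJ$, are inherited from $\bk$, since they only involve precomposition. By closedness these marks make $k'$ a right map and $(e,h)$ a square of $\DK$.

In (3), the factor preserves the marks of $\Phi$, because the composite preserves them and the cartesian square reflects them.
\end{proof}

Let $\DX$ be a double category of maps in $\C/A$. Every diagonal of a square over $A$ is itself over $A$. So a marking for $(\Sigma\DX,\DK)$ restricts to one for $(\DX,\DK/A)$, by keeping the marked maps that lie over $A$.

\begin{Prop}\label{prop:slice}
Restriction is a bijection $\Mark(\Sigma\DX,\DK) \cong \Mark(\DX,\DK/A)$.
\end{Prop}
\begin{proof}
Let $N$ be a marking for $(\DX,\DK/A)$. Consider a vertical arrow $\bx$ of $\DX$ with codomain $Y$, a right map $\bk : E \to D$, and a map $d : Y \to E$ in $\C$. A \emph{representative} of $d$ consists of a right map $\bk'$ over $A$, a cartesian square $(e,h) : \bk' \to \bk$, and a map $d'$ over $A$ with $e.d' = d$.

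A representative always exists. Pull $\bk$ back along $k.d$ to get $\bk_0 : Y \times_D E \to Y$, which lies over $A$ because $Y$ does, and take the graph $d_0 = \langle 1,d \rangle$. For any other representative we have $k.d = h.k'.d'$. So $\bk_0 \to \bk$ factors through $\bk' \to \bk$ by a pullback square over $A$, whose bottom edge is $k'.d'$ and whose top edge carries $d_0$ to $d'$. By parts (3) and (1) of Lemma~\ref{lem:cart}, $d' \in N(\bx,\bk')$ if and only if $d_0 \in N(\bx,\bk_0)$. We may therefore define $M$ by
\begin{equation}\label{eq:extend}
d \in M(\bx,\bk) \iff d' \in N(\bx,\bk'),
\end{equation}
using whichever representative we like. A map over $A$ represents itself, so $M$ restricts to $N$. By Lemma~\ref{lem:cart}(1), every marking that restricts to $N$ satisfies \eqref{eq:extend}. It only remains to see that $M$ is a marking.

Take an instance of any of the axioms, and pull its right half back along its base map $c : Y \to Z$. By Lemma~\ref{lem:cart}(2), right maps pull back to right maps, with cartesian projection squares. By Lemma~\ref{lem:cart}(3), a square of $\DK$ pulls back to a square of $\DK$. For a composable pair, the vertical composite of the two projections is a cartesian square between the composites. The new right half lies over $Y$, and hence over $A$.

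By the universal property of the pullbacks, maps over $c$ from the left half to the old right half correspond bijectively to maps over $Y$ from the left half to the new one, compatibly with composition on either side. We thus have an instance of the same axiom for $(\DX,\DK/A)$, and each map that the old instance tests for a mark is represented by the corresponding map in the new one. The new instance holds for $N$, so by \eqref{eq:extend} the old one holds for $M$.
\end{proof}

\begin{Rk}
To illustrate the last step, here is the diagram that it produces for (M4), the law that needs the longest calculation in \cite[Section~5.2]{WB}:
\[
\begin{tikzcd}
& Y \times_Z E_1 \ar[r] \ar[d,"{\bk_1'}"] & E_1 \ar[d,"{\bk_1}"] \\
& Y \times_Z E_2 \ar[r] \ar[d,"{\bk_2'}"] & E_2 \ar[d,"{\bk_2}"] \\
Y \ar[uur,bend left,"{d'}"] \ar[r,equal] & Y \ar[r,"c"'] & Z \rlap{ .}
\end{tikzcd}
\]
The map $d'$ represents $d$ both for $\bk_1$ and for $\bk_2.\bk_1$, and $k_1'.d'$ represents $k_1.d$ for $\bk_2$. So (M4) for $d$ is (M4) for $d'$.

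Only in the case of (M2) did we pull back anything other than a right map. There one may instead pull $\bk$ back along $k.d$ and $\bk'$ along $c$, and Lemma~\ref{lem:cart}(3) again provides the square between them. So it is enough that pullbacks of right maps exist.
\end{Rk}

\subsection{Frobenius equivalence}

We write $\bar d : Y \to GE$ for the transpose of a map $d : FY \to E$.

\begin{Thm}\label{thm:main}
Let $(\DJ,\phi,\DK)$ be a closed lifting structure on $\C$, and let $F : \C/B \to \C/A$ be left adjoint to $G$. There is a bijection between lifts $\bF$ of $F$ and lifts $\bG$ of $G$, under which $\bF$ corresponds to $\bG$ precisely when
\begin{equation}\label{eq:main}
d \in \Phi(\bF\bj,\bk) \iff \bar d \in \Phi(\bj,\bG\bk)
\end{equation}
for all left maps $\bj : X \to Y$ over $B$, right maps $\bk : E \to D$ over $A$, and maps $d : FY \to E$ over $A$.

In particular, for any map $f : A \to B$ along which pushforward exists, Frobenius structures on $f$ are in bijection with pushforward structures on $f$.
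\end{Thm}
\begin{proof}
Since $\DJ/A$ and $\DK/B$ are defined as pullbacks, a lift of $F$ is a double functor $\Sigma F(\DJ/B) \to \DJ$ over $\Sq(\C)$, and a lift of $G$ is a double functor $\Sigma G(\DK/A) \to \DK$ over $\Sq(\C)$. Therefore
\begin{align*}
\{\text{lifts of } F\} &\cong \Mark(\Sigma F(\DJ/B),\DK) && \text{by \eqref{eq:closed},}\\
&\cong \Mark(F(\DJ/B),\DK/A) && \text{by Proposition~\ref{prop:slice},}\\
&\cong \Mark(\DJ,\Sigma G(\DK/A)) && \text{by Proposition~\ref{prop:base},}\\
&\cong \{\text{lifts of } G\} && \text{by \eqref{eq:closed}.}
\end{align*}
Condition \eqref{eq:main} says that $\bF$ and $\bG$ have the same image in the second line.
\end{proof}

\begin{Rk}
If products with $A$ exist, the projection $A \times \bk \to \bk$ provides a representative for every $d$, and the Frobenius structure belonging to $\mathbf f_*$ has a particularly simple description. Writing $a : f^*Y \to A$ for the structure map, a map $d : f^*Y \to E$ is marked for $(\mathbf f^*\bj,\bk)$ exactly when the transpose $Y \to f_*(A \times E)$ of $\langle a,d \rangle$ is marked for $(\bj,\mathbf f_*(A \times \bk))$.
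\end{Rk}

\begin{Rk}
Deleting (M3), (M4) and all mention of vertical composition leaves a proof of the Frobenius equivalence for categories of maps \cite[Section~3.4]{WB}.
\end{Rk}

\section{The Beck--Chevalley condition}\label{sec:bc}

For dependent function types to be stable under substitution, the Beck--Chevalley isomorphism has to respect the structure of right maps. In \cite[Section~6]{WB} this is shown to be equivalent to a condition on left maps. We now read that result off from \eqref{eq:main}.

\begin{Defn}
Let $\bF$ and $\bF'$ be lifts of left adjoints $F,F' : \C/B \to \C/A$. A natural transformation $\alpha : F \Rightarrow F'$ \emph{lifts} if, for each left map $\bj : X \to Y$ over $B$, the naturality square $(\alpha_X,\alpha_Y)$ is a square $\bF\bj \to \bF'\bj$ of $\DJ$. For a transformation between right adjoints we use $\DK$ in the same way.
\end{Defn}

Squares of $\DJ$ and $\DK$ are determined by their images in $\C$. So this is the same as asking for a double natural transformation over $\Sq(\alpha)$, as is done in \cite{WB}.

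\begin{Prop}\label{prop:mates}
Let $\bF$ and $\bF'$ correspond to $\bG$ and $\bG'$ under Theorem~\ref{thm:main}. Then $\alpha : F \Rightarrow F'$ lifts if and only if its mate $\beta : G' \Rightarrow G$ does.
\end{Prop}
\begin{proof}
By closedness, $\alpha$ lifts if and only if
\[ d \in \Phi(\bF'\bj,\bk) \implies d.\alpha_Y \in \Phi(\bF\bj,\bk) \]
for all $\bj : X \to Y$ over $B$, all right maps $\bk : E \to D$ and all $d : F'Y \to E$. If $d'$ represents $d$, then $d'.\alpha_Y$ represents $d.\alpha_Y$. So by Lemma~\ref{lem:cart}(1) it suffices to consider $\bk$ and $d$ over $A$. Similarly, $\beta$ lifts if and only if
\[ \bar d \in \Phi(\bj,\bG'\bk) \implies \beta_E.\bar d \in \Phi(\bj,\bG\bk) \]
for all left maps $\bj$, all $\bk$ over $A$ and all $\bar d : Y \to G'E$; here $\bar d$ places $\bj$ over $B$. As $\beta_E.\bar d$ is the transpose of $d.\alpha_Y$, the two conditions agree by \eqref{eq:main}.
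\end{proof}

For any map $u$, the composition functor $u_!$ has a lift $\mathbf u_!$ that leaves left maps unchanged. By \eqref{eq:main}, the corresponding lift $\mathbf u^*$ of its right adjoint is given by the structure of Lemma~\ref{lem:cart}(2).

\begin{Cor}
Let $(u,v) : f \to g$ be a pullback square, let $\mathbf f^*$ and $\mathbf g^*$ be Frobenius structures, and let $\mathbf f_*$ and $\mathbf g_*$ be the corresponding pushforward structures. The canonical transformation $u_!f^* \Rightarrow g^*v_!$ lifts to $\mathbf u_!\mathbf f^* \Rightarrow \mathbf g^*\mathbf v_!$ if and only if its mate, the Beck--Chevalley isomorphism, lifts to $\mathbf v^*\mathbf g_* \Rightarrow \mathbf f_*\mathbf u^*$.
\end{Cor}
\begin{proof}
Condition \eqref{eq:main} is stable under composition of adjunctions. Hence $\mathbf u_!\mathbf f^*$ corresponds to $\mathbf f_*\mathbf u^*$ and $\mathbf g^*\mathbf v_!$ to $\mathbf v^*\mathbf g_*$, and Proposition~\ref{prop:mates} applies.
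\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved the Frobenius equivalence for closed lifting structures by identifying Frobenius structures and pushforward structures with one and the same set of markings. The equivalence and its Beck--Chevalley counterpart are due to van Woerkom and van den Berg \cite{WB}; only the proofs are new.

Several ingredients are inherited. Pulling a right map back along the bottom edge of a lifting problem is a classical device. It is applied to lifting operations in \cite[Proposition~5.4]{GS} and \cite[Sections~3.3 and~5.2]{WB}, and Proposition~\ref{prop:slice} has the content of the harder half of the slicing theorem in \cite{WB}. Lemma~\ref{lem:cart} restates the familiar pullback stability of right maps. Proposition~\ref{prop:base} combines the easier half of slicing with the transposition of lifts that underlies \cite[Proposition~21]{BG}, and the analogue of Proposition~\ref{prop:mates} for categories of maps is \cite[Proposition~5.8]{GS}. When factorisations exist there is also a route through monads and comonads, using the slice \awfs s and the adjunctions of \awfs s of \cite{BG}; compare the remark in \cite[Section~5.3]{WB}. That route depends on the double-categorical semantics of \awfs s, and is not available for a general closed lifting structure.

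What we have added is the description of a lifting operation by its marked maps, which resembles the usual description of a split fibration by its chosen cartesian arrows, and the uniform verification that this description permits. Pullbacks are compared only once, to see that \eqref{eq:extend} is well defined. This replaces the separate calculations for naturality and for composition, and with them the passage through comprehension categories and comprehension double categories.

\end{document}
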